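\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cj}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Landau level clusters and orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compactly supported potential $V$ splits each Landau level into a cluster of eigenvalues. For $V\geq0$, the distance from the $n$th eigenvalue to the level has been known up to a factor $e^{o(n)}$. We remove this factor. For every compactly supported positive measure of infinite support, the $n$th eigenvalue of the associated Toeplitz operator in Fock space equals, up to a factor $1+O(1/n)$, the squared norm of a monic orthogonal polynomial divided by $n!$. For positive continuous potentials on smooth or piecewise analytic domains, this yields an explicit asymptotic equivalent at every Landau level. For potentials of variable sign, we prove that the cluster is divided between the two sides of the level in proportion to the equilibrium measures of the supports of $V_+$ and $V_-$.
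\end{abstract}

\section{Introduction}

Let $\sigma$ be planar Lebesgue measure, normalized so that the unit disk has mass one, and let $\cP_n$ be the space of polynomials of degree at most $n$. The Fock space $\cF$ consists of the entire functions $f$ with
\[
\|f\|_\cF^2:=\int_\C|f(z)|^2e^{-|z|^2}d\sigma(z)<\infty .
\]
Its reproducing kernel is $e^{z\cj\xi}$, and $\|z^n\|_\cF^2=n!$.

The Landau Hamiltonian is the operator $H_0=(-i\nabla-A)^2$ in $L^2(\sigma)$, with $A(x,y)=(-y,x)$. Any other constant magnetic field is reduced to this one by a dilation. The spectrum of $H_0$ consists of the Landau levels $\Lambda_q=4q+2$, $q\geq 0$, and
\[
\Psi_qf:=(q!)^{-1/2}e^{-|z|^2/2}(\partial-\cj z)^qf
\]
defines a unitary map of $\cF$ onto the eigenspace of $\Lambda_q$.

If $V$ is real, bounded and compactly supported, then $H_0+V$ has a cluster of eigenvalues around each $\Lambda_q$. The cluster is governed by the compact Toeplitz operator $T_q(V)$ in $\cF$ whose quadratic form is $\int V|\Psi_qf|^2d\sigma$. For a compact operator $T\geq0$, we list its eigenvalues as $\lambda_0(T)\geq\lambda_1(T)\geq\cdots$. For a compact self-adjoint $T$, we write $n_\pm(s;T)$ for the number of eigenvalues of $\pm T$ that exceed $s$.

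This paper is about the speed at which the cluster approaches the level. For $V\geq0$, Raikov and Warzel \cite{RW} and Melgaard and Rozenblum \cite{MR} found that $\log\lambda_n(T_q(V))\sim-n\log n$, whatever the shape of the support. Filonov and Pushnitski \cite{FP}, in work related to that of Parfenov \cite{Par} on widths of classes of entire functions, connected the problem with orthogonal polynomials. When $V$ is supported on the closure of a Lipschitz domain of logarithmic capacity $\kappa$, and is bounded away from zero there, they proved that
\begin{equation}\label{FPlaw}
\lim_{n\to\infty}\big(n!\,\lambda_n(T_q(V))\big)^{1/n}=\kappa^2 .
\end{equation}
Results of the same precision hold for obstacles; see \cite{PR1,BR}.

Formula \eqref{FPlaw} leaves two problems open. The first is to find the true size of the eigenvalues. The limit in \eqref{FPlaw} determines them only up to a factor $e^{o(n)}$, and it depends neither on $q$ nor on the values of $V$. To the best of our knowledge, asymptotic equivalents have been available only in explicitly solvable cases, such as radial potentials.

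The second problem is to describe the cluster when $V$ changes sign. Pushnitski and Rozenblum \cite{PR2} showed that even the leading term then depends on the geometry of the supports of $V_+$ and $V_-$. They computed it in special configurations (one sign enclosing the other, or a symmetry exchanging the signs), and gave two-sided bounds for separated supports. We know of no general formula in the literature.

Theorems \ref{thm1} and \ref{thm2} answer the first question, and Theorem \ref{thm3} the second. The proof of Proposition \ref{prop-integral} uses an idea that Mi\~na-D\'{\i}az \cite{MD} introduced for polynomials orthogonal in weighted Bergman spaces (see also \cite{MDW}). One expands a reproducing kernel in orthogonal polynomials, and integrates the expansion against a function that annihilates its first $n$ terms. This gives a triangular identity. Iterating it produces a Cauchy-type integral that is exact up to a small factor $1+H_n$ in the integrand. We apply this procedure to the kernel of $\cF$. Since that kernel is entire, the contour can be moved out to the circle $|z|=\sqrt n$, which carries the Fock norm of $z^n$. There the correction $H_n$ is small for \emph{every} measure of orthogonality.

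\section{Statement of results}

Let $R\geq1$. We say that an inner product on the polynomials, with norm $\|\cdot\|_*$, is \emph{$R$-bounded} if $\|zf\|_*\leq R\|f\|_*$ for all $f$. The main example is
\begin{equation}\label{measurenorm}
\|f\|_*^2=\int|f(z)|^2e^{-|z|^2}d\nu(z),
\end{equation}
with $\nu$ a finite positive measure whose support is an infinite subset of $|z|\leq R$. For $\nu=V\sigma$, this is the form of $T_0(V)$.

An entire function defines, through its Taylor series, an element of the completion $\cH$ of the polynomials. For entire $u=\sum u_kz^k$ and $f$, we have
\begin{equation}\label{multiplier}
\|uf\|_*\leq\Big(\sum_k|u_k|R^k\Big)\|f\|_* .
\end{equation}
Because $\sum\|z^k\|_*^2/k!<\infty$, the form $\|f\|_*^2$ defines a compact operator in $\cF$. Let $\lambda_0\geq\lambda_1\geq\cdots>0$ be its eigenvalues. For $a\in\C$, set
\begin{equation}\label{defmn}
m_n(a):=\min\big\{\|e^{\cj az-|a|^2/2}P\|_*^2:\ P(z)=z^n+\cdots\big\}.
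\end{equation}
In the case \eqref{measurenorm}, this is the squared norm of the $n$th monic orthogonal polynomial for the measure $e^{-|z-a|^2}d\nu$. We call $a$ an \emph{$n$th center} if the zeros of the minimizer in \eqref{defmn} have arithmetic mean $a$.

\begin{theorem}\label{thm1}
For every $R$-bounded inner product and every $n\geq1$, an $n$th center exists. Any choice of centers $c_n$ satisfies $|c_n|\leq R$ and
\begin{equation}\label{mainformula}
\lambda_n=\frac{m_n(c_n)}{n!}\big(1+O(1/n)\big)\qquad(n\to\infty),
\end{equation}
with an implied constant that depends only on $R$.
\end{theorem}

No regularity of $\nu$ is assumed. For a compact set $E$, we denote by $\kappa$ its capacity and by $\omega$ its equilibrium measure.

\begin{theorem}\label{thm2}
Let $q\geq0$, and let $V\geq0$ be bounded, compactly supported and not zero a.e.
\begin{enumerate}
\item[i)] Suppose that $\|V\|_\infty<2$. Let $s_0\geq s_1\geq\cdots$ be the distances to $\Lambda_q$ of the eigenvalues of $H_0+V$ in $(\Lambda_q,\Lambda_q+2]$, or of those of $H_0-V$ in $[\Lambda_q-2,\Lambda_q)$. Then $s_n\sim\lambda_n(T_q(V))$.
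\item[ii)] Let $G$ be a Jordan domain whose boundary is of class $C^{1+\alpha}$, or is piecewise analytic without cusps. Suppose that $V$ is continuous and positive on $E=\cj G$, and zero elsewhere. Then, with $c=\int z\,d\omega$,
\begin{equation}\label{explicit}
\lambda_n(T_q(V))\sim\frac{n^{2q}}{q!}\,\frac{\kappa^{2(n+1-q)}}{(n+1)!}\,
\exp\int\big(\log V(z)-|z-c|^2\big)\,d\omega(z).
\end{equation}
\end{enumerate}
\end{theorem}

The bound $\|V\|_\infty<2$ keeps different clusters apart. No restriction on the size of $V$ is needed in the next result.

Let $G$ be a bounded open set with Lipschitz boundary, not necessarily connected, and let $E=\cj G$. Let $V$ be real and bounded, nonzero a.e.\ in $G$, and zero outside $G$. Suppose that the supports $E_\pm$ of the measures $V_\pm\sigma$ are both nonempty, and put $\omega_\pm:=\omega(E_\pm)$. Let $N_+(s)$ and $N_-(s)$ count the eigenvalues of $H_0+V$ in $(\Lambda_q+s,\Lambda_q+2]$ and $[\Lambda_q-2,\Lambda_q-s)$, respectively, and let $N(s):=n_+(s;T_q(|V|))$.

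\begin{theorem}\label{thm3}
As $s\to0+$, the following statements hold, both for $N_\pm(s)$ and with $n_\pm(s;T_q(V))$ in its place.
\begin{enumerate}
\item[i)] If $q=0$ and $\omega(E_+\cap E_-)=0$, then
\[
N_\pm(s)=(\omega_\pm+o(1))\frac{|\log s|}{\log|\log s|}.
\]
\item[ii)] Let $q\geq0$ be arbitrary. Suppose that $|V|$ is bounded away from zero on $G$, and that for some $\tau>0$, the points lying within distance $\delta$ of both $E_+$ and $E_-$ form a set of $\omega$-measure $O(\delta^\tau)$. Then for some $\varepsilon>0$,
\begin{equation}\label{splitting}
N_\pm(s)=\omega_\pm N(s)+O\big(N(s)^{1-\varepsilon}\big).
\end{equation}
If $\omega_\pm>0$, the distances $s_0^\pm\geq s_1^\pm\geq\cdots$ to $\Lambda_q$ of the eigenvalues on the corresponding side satisfy
\begin{equation}\label{signedFP}
\lim_{k\to\infty}\big(\Gamma(1+k/\omega_\pm)\,s_k^\pm\big)^{\omega_\pm/k}=\kappa^2 .
\end{equation}
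\end{enumerate}
\end{theorem}

Thus \eqref{signedFP} extends \eqref{FPlaw} to potentials of variable sign. For such potentials we do not obtain an asymptotic equivalent of the individual eigenvalues.

\section{Examples}

\subsection{Constant sign}
Let $V$ be the indicator function of the interior of an ellipse with semiaxes $a$ and $b$. Then $\kappa=(a+b)/2$ and $\int|z-c|^2d\omega=(a^2+b^2)/2$, so that
\[
\lambda_n(T_0(V))\sim\frac{e^{-(a^2+b^2)/2}}{(n+1)!}\Big(\frac{a+b}{2}\Big)^{2n+2}.
\]
For $a=b$, this agrees with the exact value $\frac1{n!}\int_0^{a^2}t^ne^{-t}dt$.

The centers cannot be omitted from \eqref{mainformula}. Translating the disk to a point $c$ does not change the eigenvalues, whereas it multiplies $m_n(0)$ by $e^{-|c|^2}(1+o(1))$.

Theorem \ref{thm1} also applies to singular measures. If $\nu$ lives on the real line, the $\lambda_n$ are the eigenvalues of the Gaussian kernel $e^{-(x-y)^2/2}$ in $L^2(\nu)$. For Lebesgue measure on $[-1,1]$, symmetry allows us to take $c_n=0$, and Szeg\H{o}'s theorem gives $\lambda_n\sim\pi e^{-1/2}4^{-n}/n!$.

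\subsection{Variable sign}
Let $G$ be a disk, with $V=1$ on a sector of opening $\theta$ and $V=-1$ on the rest of $G$. Theorem \ref{thm3} ii) applies with $\tau=1$ and $\omega_+=\theta/2\pi$. At every Landau level, the proportion $\theta/2\pi$ of the cluster lies above the level. This remains true if the values $1$ and $-1$ are replaced by any positive and any negative constant, or if the sign of $V$ is changed at will on a compact subset of $G$.

\section{Reproducing kernel}

In this section, $\|\cdot\|_*$ is $R$-bounded. We denote by $P_k$ the monic orthogonal polynomials and put $m_k:=\|P_k\|_*^2=m_k(0)$. By the extremal property of $P_{k+1}$,
\begin{equation}\label{normratio}
m_{k+1}\leq\|zP_k\|_*^2\leq R^2m_k .
\end{equation}

Let $Z_k$ be the compression to $\cP_{k-1}$ of multiplication by $z$. Then $\|Z_k\|\leq R$ and $P_k(\zeta)=\det(\zeta-Z_k)$, so that the zeros of $P_k$ lie in $|\zeta|\leq R$. By Cramer's rule, $P_k(\zeta)/P_{k+1}(\zeta)$ is the last diagonal entry of $(\zeta-Z_{k+1})^{-1}$ in the basis of orthonormal polynomials. Hence $|\zeta P_k/P_{k+1}-1|\leq R/(|\zeta|-R)$, and
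\begin{equation}\label{polyratio}
\frac23|\zeta|\leq\left|\frac{P_{k+1}(\zeta)}{P_k(\zeta)}\right|\leq2|\zeta|,\qquad|\zeta|\geq3R .
\end{equation}

Every entire $f$ has an expansion $f=\sum_k\ell_k(f)P_k$ in $\cH$, with $\ell_k(f):=\langle f,P_k\rangle_*/m_k$. In particular, if $q_k\in\cF$ represents the functional $\ell_k$, the reproducing kernel expands as
\[
e^{z\cj\xi}=\sum_{k=0}^\infty P_k(z)\cj{q_k(\xi)},
\]
and the operator that we are studying is $\sum_km_k\langle\cdot,q_k\rangle_\cF\,q_k$. We integrate this expansion against $1/(zP_n(z))$. To avoid questions of convergence, we do so for one power of $\cj\xi$ at a time, that is, for polynomials $f$. Define
\[
Q_n(f):=\frac1{2\pi i}\int_{|\zeta|=3R}\frac{f(\zeta)}{P_n(\zeta)}\frac{d\zeta}{\zeta},\qquad\alpha_{n,k}:=Q_n(P_k).
\]
The residue at infinity gives $\alpha_{n,k}=0$ for $k<n$ and $\alpha_{n,n}=1$, while \eqref{polyratio} gives $|\alpha_{n,k}|\leq(6R)^{k-n}$ for $k>n$. Therefore
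\begin{equation}\label{triangular}
\ell_n(f)=Q_n(f)-\sum_{k>n}\alpha_{n,k}\ell_k(f).
\end{equation}
This is the counterpart of the identity that is iterated in \cite{MD}.

\begin{proposition}\label{prop-integral}
There are functions $H_n$, $n\geq1$, analytic in $|\zeta|>54R$ and satisfying $|H_n(\zeta)|\leq27R/|\zeta|$, such that for every entire $f$ and every $r>54R$,
\begin{equation}\label{integralrep}
\ell_n(f)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{f(\zeta)}{P_n(\zeta)}\big(1+H_n(\zeta)\big)\frac{d\zeta}{\zeta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be a polynomial. In \eqref{triangular}, eliminate $\ell_{n+1}(f),\ell_{n+2}(f),\ldots$ successively by means of the same identity. Since $\ell_k(f)=Q_k(f)=0$ for $k>\deg f$, the process terminates, and
\[
\ell_n(f)=\sum_{j\geq0}h(n,j)Q_{n+j}(f),
\]
where
\[
h(n,0)=1,\qquad h(n,j)=-\sum_{i=0}^{j-1}h(n,i)\,\alpha_{n+i,n+j}.
\]
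By induction, $|h(n,j)|\leq(12R)^j$. Set $H_n:=\sum_{j\geq1}h(n,j)P_n/P_{n+j}$. By \eqref{polyratio}, the $j$th term is at most $(18R/|\zeta|)^j$ in modulus. This proves the bound for $H_n$, and \eqref{integralrep} for polynomials. Both sides of \eqref{integralrep} are continuous under locally uniform convergence, so the formula extends to entire $f$.
\end{proof}

\section{Preliminary results}

\subsection{Estimates in the Fock norm}

In this subsection, $n$ is large in terms of $R$, and all constants depend only on $R$.

\begin{proposition}\label{prop-core}
Suppose that the zeros $\zeta_1,\ldots,\zeta_n$ of $P_n$ have sum zero, and put
\[
b:=\frac1{2n}\sum_{j=1}^n\zeta_j^2,\qquad g(z):=e^{\cj bz^2/n},\qquad d:=\frac{m_n}{n!}.
\]
Then
\begin{align}
d\,\|gf\|_\cF^2&\leq(1+C/n)\|f\|_*^2,&&f\in\cP_n,\label{lower}\\
\dist_*(f,\cP_{n-1})^2&\leq(1+C/n)\,d\,\|gf\|_\cF^2,&&gf\in\cF.\label{upper}
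\end{align}
\end{proposition}

\begin{proof}
Write $\zeta=re^{i\theta}$, $t=r^2/n$, and
\[
\eta(\zeta):=\log|g(\zeta)P_n(\zeta)\zeta^{-n}|,\qquad r\geq3R .
\]
This function has mean zero on each circle centered at the origin. We have $|b|\leq R^2/2$ and $\sum_j\log(1-\zeta_j/\zeta)=-nb/\zeta^2+O(n/r^3)$. Hence
\begin{equation}\label{eta}
\eta(\zeta)=(t-1/t)\,\mathrm{Re}\,(\cj be^{2i\theta})+O\big(1/(tr)\big).
\end{equation}

Consider the probability measure $d\beta=|\zeta|^{2n}e^{-|\zeta|^2}d\sigma/n!$. Under $\beta$, the variable $t$ has density
\[
\frac{n^{n+1}}{n!}t^ne^{-nt}\leq\sqrt n\,e^{-nI(t)},\qquad I(t):=t-1-\log t,
\]
and $\int(t-1)^2d\beta=O(1/n)$. Let $\cA$ be the annulus $1/2\leq t\leq2$, so that $\beta(\cA)=1-O(1/n)$. Suppose that $v$ is a real function on $\cA$ with mean zero on each circle, and that $|v|\leq C(|t-1|+n^{-1/2})$. Then $e^{2v}\leq1+2v+Cv^2$, and so
\begin{equation}\label{annulus}
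\int_\cA e^{2v}d\beta\leq1+C/n .
\end{equation}
By \eqref{eta} and Proposition \ref{prop-integral}, this applies to $v=\eta$ and to $v=\log|1+H_n|-\eta$.

We first prove \eqref{lower}. For $f\in\cP_n$ and $r\geq3R$, the Cauchy--Schwarz inequality, \eqref{normratio} and \eqref{polyratio} give
\[
|f(\zeta)|^2\leq\|f\|_*^2\sum_{k=0}^n\frac{|P_k(\zeta)|^2}{m_k}\leq\|f\|_*^2\frac{|P_n(\zeta)|^2}{m_n}\Big(1+\frac{3R^2}{r^2}\Big).
\]
On the disk $r\leq3R$, the maximum principle then yields $|gf|^2\leq C(4R)^{2n}\|f\|_*^2/m_n$. Consequently,
\[
d\,\|gf\|_\cF^2\leq\|f\|_*^2\left(\frac{C(4R)^{2n}}{n!}+\int_{r\geq3R}\Big(1+\frac{3R^2}{r^2}\Big)e^{2\eta}d\beta\right).
\]
The integral over $\cA$ is at most $1+C/n$, by \eqref{annulus}. Outside $\cA$ we have $2|\eta|\leq C(t+1/t)$, and we claim that this is at most $nI(t)/2$ for large $n$. Fix $t_0>0$. The claim is clear for $t\geq2$ and for $t_0\leq t\leq1/2$. For $t<t_0$, it follows from $nt=r^2\geq9$ and $I(t)\geq I(t_0)$, provided that $t_0$ is small enough. The integral outside $\cA$ is therefore exponentially small, and \eqref{lower} follows.

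To prove \eqref{upper}, we average \eqref{integralrep} over the circles that make up $\cA$:
\[
\beta(\cA)\,\ell_n(f)=\int_\cA\frac{f}{P_n}(1+H_n)\,d\beta .
\]
Here $|f/P_n|=|gf|\,|\zeta|^{-n}e^{-\eta}$, and $\int|gf|^2|\zeta|^{-2n}d\beta=\|gf\|_\cF^2/n!$. By the Cauchy--Schwarz inequality and \eqref{annulus},
\[
|\ell_n(f)|^2\leq(1+C/n)\|gf\|_\cF^2/n!\,.
\]
For $k>n$, \eqref{polyratio} gives $|P_n/P_k|^2\leq(9/(2n))^{k-n}$ on $\cA$. Since $|1+H_k|\leq3/2$, the same argument shows that
\[
|\ell_k(f)|^2\leq C\big(9/(2n)\big)^{k-n}\|gf\|_\cF^2/n!\,.
\]
Now \eqref{upper} follows from \eqref{normratio} and $\dist_*(f,\cP_{n-1})^2=\sum_{k\geq n}m_k|\ell_k(f)|^2$.
\end{proof}

\subsection{Compact perturbations}

The lemmas of this subsection rest on standard arguments, which we include for completeness.

\begin{lemma}\label{lem-compact}
Let $J$ be a compact operator of infinite rank between Hilbert spaces. If $M$ is positive and invertible, and $M-I$ is compact, then $\lambda_n(J^*MJ)\sim\lambda_n(J^*J)$.
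\end{lemma}

\begin{proof}
If $f$ is orthogonal to the first $n$ right singular vectors of $J$, then $Jf$ lies in the closed span of the remaining left singular vectors. The norm of $M-I$ on that span tends to zero as $n\to\infty$. By the min-max principle, $\lambda_n(J^*MJ)\leq(1+o(1))\lambda_n(J^*J)$. For the opposite inequality, replace $J$ by $M^{1/2}J$ and $M$ by $M^{-1}$.
\end{proof}

For a bounded open set $G$ with Lipschitz boundary, let $X_q$ be the Hilbert space of holomorphic functions on $G$ with $f,f',\ldots,f^{(q)}\in L^2(G)$. For $q\geq1$, the embedding $X_q\subset X_{q-1}$ is compact by Rellich's theorem. Multiplication by $z$ is bounded on $X_q$, so that any equivalent Hilbert norm is $R$-bounded for some $R$.

\begin{lemma}\label{lem-sobolev}
The norm $\|(\partial-\cj z)^qf\|_{L^2(G)}$ is equivalent to the norm of $X_q$. If $G$ is connected and $z_0\in G$, the same is true of $\|f^{(q)}\|_{L^2(G)}+\sum_{j<q}|f^{(j)}(z_0)|$.
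\end{lemma}

\begin{proof}
Let $q\geq1$. Each expression is bounded on $X_q$, and it dominates $\|f\|_{X_q}$ once $\|f\|_{X_{q-1}}$ is added to it. By compactness, it suffices to check that it vanishes only for $f=0$. This is clear for the second one. For the first, note that $\cj\partial^{\,q}(\partial-\cj z)^qf=(-1)^qq!f$.
\end{proof}

We next reduce the Hamiltonian to $\cF$ by the Schur complement method. Let $G:=\{V\neq0\}$. Let $\cV:L^2(\C)\to L^2(G)$ be multiplication by $|V|^{1/2}$, and let $S$ be multiplication by $\sign V$ in $L^2(G)$, so that $V=\cV^*S\cV$. With $\Pi_q:=\Psi_q\Psi_q^*$, put
\[
J:=\cV\Psi_q,\qquad K(s):=\cV(H_0-\Lambda_q-s)^{-1}(I-\Pi_q)\cV^*,\qquad|s|\leq2 .
\]
The operators $K(s)$ are compact and self-adjoint, depend smoothly on $s$, and satisfy $K'(s)\geq0$ and $\|K(s)\|\leq\|V\|_\infty/2$.

\begin{lemma}\label{lem-schur}
Suppose that $\|K(s)\|<1$ for $|s|\leq2$, and let $M(s):=(S+K(s))^{-1}$. For $0<s\leq2$, the multiplicity of $\Lambda_q+s$ as an eigenvalue of $H_0+\cV^*S\cV$ equals that of $s$ as an eigenvalue of $J^*M(s)J$. The number of eigenvalues in $(\Lambda_q+s,\Lambda_q+2]$ is
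\begin{equation}\label{count}
n_+(s;J^*M(s)J)-n_+(2;J^*M(2)J).
\end{equation}
The same holds below $\Lambda_q$, with $-M(-s)$ in place of $M(s)$. It also holds if $\cV$ is replaced throughout by $B\cV$, with $B$ a bounded operator.
\end{lemma}

\begin{proof}
Write $\psi=\Psi_qf+\psi_1$ with $\Pi_q\psi_1=0$, and let $y:=S\cV\psi$. The eigenvalue equation is $(H_0-\Lambda_q-s)\psi=-\cV^*y$. Its two components read
\[
sf=J^*y,\qquad\psi_1=-(H_0-\Lambda_q-s)^{-1}(I-\Pi_q)\cV^*y .
\]
They give $Sy=Jf-K(s)y$, that is, $y=M(s)Jf$, and so $sf=J^*M(s)Jf$. Conversely, a solution $f$ of this last equation determines $y$ and $\psi_1$, and hence an eigenfunction $\psi$.

Since $M'=-MK'M\leq0$, the $k$th positive eigenvalue $t_k(s)$ of $J^*M(s)J$ (taken to be zero if there is none) is continuous and nonincreasing. Thus $t_k(x)=x$ has at most one solution. It has one in $(s,2]$ exactly when $t_k(s)>s$ and $t_k(2)\leq2$. This proves \eqref{count}. The remaining assertions are proved in the same way.
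\end{proof}

\subsection{Polynomials on a Lipschitz set}

Let $G$ be a bounded open set with Lipschitz boundary, let $E=\cj G$, and write $\|\cdot\|_E$ for the supremum norm. We recall some classical facts. The Green function of the exterior of $E$ is $O(\dist(z,E)^{1/2})$. By the Bernstein--Walsh inequality, a polynomial $P\in\cP_m$ is then bounded by $C\|P\|_E$ within distance $m^{-2}$ of $E$. Cauchy's estimate and the interior cone condition yield
\begin{equation}\label{markov}
\|P'\|_E\leq Cm^2\|P\|_E,\qquad\|P\|_E^2\leq Cm^4\int_G|P|^2d\sigma .
\end{equation}
If $w$ is bounded and positive a.e.\ in $G$, then every carrier of $w\sigma$ has capacity $\kappa$. So $w\sigma$ is regular by Ullman's criterion, and \cite[Secs.~3.2 and 4.1]{ST}
\begin{equation}\label{BM}
\|P\|_E^2\leq B_m\int_G|P|^2w\,d\sigma,\qquad P\in\cP_m,\qquad B_m=e^{o(m)} .
\end{equation}
Finally, monic polynomials of degree $m$ satisfy $\|P\|_E\geq\kappa^m$, and the least value of $\|P\|_E$ among them is $(\kappa+o(1))^m$.

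\begin{lemma}\label{lem-signature}
Let $V$ be as in Theorem \ref{thm3}, let $A\geq1$, and let $|V|/A\leq w\leq A|V|$. For each choice of sign, $\cP_{m-1}$ has a subspace of dimension at least $\omega_\pm m-e_m$ on which
\[
\pm\int_G|P|^2(\sign V)\,w\,d\sigma\geq\frac12\int_G|P|^2w\,d\sigma .
\]
Here $e_m$ depends only on $m$, $V$ and $A$. It is $o(m)$ in case i) of the theorem, and $O(m^{1-\varepsilon})$ in case ii).
\end{lemma}

\begin{proof}
Let $\mu=w\sigma$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\cP_{m-1}$, with kernel $k(z,\zeta)$, and let $d\rho:=m^{-1}k(z,z)d\mu$. Inequality \eqref{BM} holds with $B_m\geq m$ independent of $w$. In case ii) we may take $B_m=Cm^4$.

We first show that $\rho$ is close to $\omega$. This is a quantitative form of a well-known convergence (compare \cite{BBW}). Let $\Delta=\prod_{i<j}(z_i-z_j)$, and consider on $G^m$ the probability measure $|\Delta|^2d\mu^{\otimes m}/D$, with expectation $\mathbb E$. The constant $D$ is $m!$ times the product of the squared norms of the first $m$ monic orthogonal polynomials, so that $D\geq\kappa^{m(m-1)}B_m^{-m}$. The two-point correlation function is $k(z,z)k(\zeta,\zeta)-|k(z,\zeta)|^2$. Therefore
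\[
m^2\iint\log|z-\zeta|\,d\rho\,d\rho=\mathbb E\log|\Delta|^2+\iint\log|z-\zeta|\,|k(z,\zeta)|^2d\mu\,d\mu .
\]
By Jensen's inequality, $\mathbb E\log|\Delta|^2\geq-\log\mathbb E|\Delta|^{-2}=\log(D/\mu(G)^m)$. We also have $|k|\leq B_m$, $\iint|k|^2d\mu\,d\mu=m$ and $\mu\leq C\sigma$. Splitting the last integral at $|z-\zeta|=1/B_m$, we see that it is at least $-Cm\log B_m$. Since the potential of $\omega$ is constant on $E$, the logarithmic energy of $\rho-\omega$ is
\[
\log\kappa-\iint\log|z-\zeta|\,d\rho\,d\rho\leq C\,\frac{\log B_m}{m}.
\]
By the duality between logarithmic energy and the Dirichlet integral, every real $\chi$ with $|\chi|\leq1$ and Lipschitz constant $L\geq1$ satisfies
\begin{equation}\label{discrepancy}
\Big|\int\chi\,d(\rho-\omega)\Big|\leq CL\sqrt{(\log B_m)/m}\,.
\end{equation}

Next, we use a familiar commutator estimate in the Hilbert--Schmidt norm $\|\cdot\|_2$. The operator $(I-\Pi)z\Pi$ has rank one, so that its norm is $O(1)$. The operator $(I-\Pi)\cj z\Pi$ has the same norm, because $\|z\Pi\|_2=\|\cj z\Pi\|_2$ and $\|\Pi z\Pi\|_2=\|\Pi\cj z\Pi\|_2$. Hence
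\begin{equation}\label{commutator}
\|(I-\Pi)\chi\Pi\|_2^2\leq\|[\chi,\Pi]\|_2^2\leq L^2\iint|z-\zeta|^2|k|^2d\mu\,d\mu=L^2\|[z,\Pi]\|_2^2\leq CL^2 .
\end{equation}

Let $\varphi(z):=\dist(z,E_-)-\dist(z,E_+)$, and for $0<\delta<1$ put
\[
\varphi_\delta:=\max\{-1,\min\{1,\varphi/\delta\}\},\qquad\chi_\delta:=\max\{0,\min\{1,2-|\varphi|/\delta\}\}.
\]
With $S=\sign V$, we have $|S-\varphi_\delta|\leq2\chi_\delta$ a.e.\ on $G$. Define
\[
e:=m\,\omega\{|\varphi|\leq2\delta\}+\delta^{-1}\sqrt{m\log B_m}+\delta^{-2},
\]
and let $x_1,\ldots,x_m\in[-1,1]$ be the eigenvalues of the compression of $S$ to $\cP_{m-1}$. From \eqref{discrepancy} and \eqref{commutator},
\begin{align*}
\sum_ix_i&=m\int S\,d\rho=m(\omega_+-\omega_-)+O(e),\\
\sum_i(1-x_i^2)&=\|(I-\Pi)S\Pi\|_2^2\leq2\|(I-\Pi)\varphi_\delta\Pi\|_2^2+8m\int\chi_\delta\,d\rho=O(e).
\end{align*}
On $[-1,1]$, the indicator function of $\pm x>1/2$ differs from $(1\pm x)/2$ by $O(1-x^2)$. As $\omega_++\omega_-=1$, the number of $i$ with $\pm x_i>1/2$ is $\omega_\pm m+O(e)$.

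On $E$, the inequality $|\varphi|\leq2\delta$ means that the point is within $2\delta$ of both $E_+$ and $E_-$. In case i), we get $e=o(m)$ by letting $\delta\to0$ slowly. In case ii), we take $\delta=m^{-1/4}$.
\end{proof}

For the domains of Theorem \ref{thm2} ii), let $\Phi$ be the conformal map of the exterior of $G$ onto $|u|>1$ with $\Phi(\infty)=\infty$ and $\Phi'(\infty)=1/\kappa$. Let $p_k$ be the polynomials orthonormal in $L^2(G,\sigma)$. By theorems of Suetin \cite{Su} and Stylianopoulos \cite{St} (see also \cite[Thm.~1.1]{BS}),
\begin{equation}\label{carleman}
p_k(z)=\sqrt{k+1}\,\Phi'(z)\Phi(z)^k(1+o(1))
\end{equation}
at every exterior point, and the leading coefficient of $p_k$ is asymptotic to $\sqrt{k+1}\,\kappa^{-k-1}$. Write $M_k(v)$ for the minimum of $\int_G|P|^2v\,d\sigma$ over monic $P$ of degree $k$.

\begin{lemma}\label{lem-christoffel}
If $v=|h|^2$, where $h$ is a polynomial with simple zeros, none of them in $\cj G$, then
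\[
M_k(v)\sim\frac{\kappa^{2k+2}}{k+1}\exp\int\log v\,d\omega .
\]
\end{lemma}

\begin{proof}
We may assume that $h(z)=\prod_{i=1}^l(z-a_i)$. The products $hP$ are the monic polynomials of degree $m=k+l$ that vanish at the points $a_i$. Solving this least squares problem in the basis $(p_j)$ gives
\[
M_k(v)=M_m(1)\big(1+\mathbf 1^*C_m^{-1}\mathbf 1\big),\qquad
(C_m)_{i,i'}=\sum_{j<m}\frac{p_j(a_i)\cj{p_j(a_{i'})}}{p_m(a_i)\cj{p_m(a_{i'})}},
\]
where $\mathbf 1$ is the column of ones. Let $u_i=\Phi(a_i)$. By \eqref{carleman}, $C_m$ tends to the positive definite matrix $C_\infty$ with entries $1/(u_i\cj u_{i'}-1)$. Moreover,
\[
1+\mathbf 1^*C_\infty^{-1}\mathbf 1=\frac{\det(C_\infty+\mathbf 1\mathbf 1^*)}{\det C_\infty}=\prod_{i=1}^l|u_i|^2 .
\]
It remains to use that $M_m(1)\sim\kappa^{2m+2}/(m+1)$ and $\int\log|z-a_i|\,d\omega=\log(\kappa|u_i|)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

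For each $a$, the norm $\|e^{\cj az}P\|_*$ is $R$-bounded. The zeros of the minimizer in \eqref{defmn} therefore lie in $|z|\leq R$. Their mean depends continuously on $a$. By Brouwer's theorem, a center exists, and every center lies in that disk.

Let $c=c_n$. The operator
\[
(U_cf)(z):=e^{\cj cz-|c|^2/2}f(z-c)
\]
is unitary in $\cF$, so that the norm $\|U_cf\|_*$ has the same eigenvalues $\lambda_k$ as $\|f\|_*$. This new norm is $2R$-bounded. Its $n$th monic orthogonal polynomial has squared norm $m_n(c)$, and its zeros have sum zero. We may thus assume that we are in the situation of Proposition \ref{prop-core}, with $d=m_n(c_n)/n!$.

By \eqref{multiplier}, applied to $g$ and to $1/g$, we have $\|gf\|_*=(1+O(1/n))\|f\|_*$ for all entire $f$. On the $(n+1)$-dimensional space $g\cP_n\subset\cF$, inequality \eqref{lower} gives
\[
\|F\|_*^2\geq(1-C/n)\,d\,\|F\|_\cF^2 .
\]
The functions $F\in\cF$ for which $F/g$ is orthogonal to $\cP_{n-1}$ in $\cH$ form a subspace of codimension at most $n$. On it, \eqref{upper} gives
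\[
\|F\|_*^2\leq(1+C/n)\,d\,\|F\|_\cF^2 .
\]
The min-max principle now yields \eqref{mainformula}.\qed

\medskip
We record two consequences for later use. By \eqref{multiplier}, $m_n(a)$ is comparable to $m_n(0)$, uniformly in $n$ and $|a|\leq R$. Together with \eqref{normratio}, this shows that
\begin{equation}\label{gap}
\lambda_n\asymp m_n(0)/n!,\qquad\lambda_{n+1}\leq C\lambda_n/n .
\end{equation}
Next, undo the translation and let $Y_n:=U_c(g\cP_n)$. Then $Y_n=e^{\pi_n}\cP_n$, where $\pi_n$ is a polynomial of degree at most two whose coefficients are bounded in $n$. Proposition \ref{prop-core} gives, for large $n$,
\begin{equation}\label{subspace}
\lambda_n\|F\|_\cF^2\leq C\|F\|_*^2\quad(F\in Y_n),\qquad
\dist_*(F,Y_n)^2\leq C\lambda_n\|F\|_\cF^2\quad(F\in\cF).
\end{equation}

\section{Proof of Theorem \ref{thm2}}

We begin with i), for $H_0+V$. The case of $H_0-V$ is symmetric. Lemma \ref{lem-schur} applies with $S=I$, and $M(s)$ is positive and invertible. The operator $J$ is injective, because $\Psi_qf$ is real analytic.

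For $0\leq x\leq1$, the point $\Lambda_q+2$ is not in the spectrum of $H_0+xV$. Hence $2$ is never an eigenvalue of the corresponding operator $J^*M(2)J$. This operator is continuous in $x$ and vanishes at $x=0$, so the second term of \eqref{count} is zero. It follows that $s_n$ is the solution of
\[
s_n=\lambda_n(J^*M(s_n)J).
\]
Since $s_n\to0$, and $M(s)$ lies between $(1-Cs)M(0)$ and $(1+Cs)M(0)$, we get $s_n\sim\lambda_n(J^*M(0)J)$. As $M(0)-I$ is compact and $J^*J=T_q(V)$, Lemma \ref{lem-compact} completes the proof of i).

We turn to ii). We have $|\Psi_qU_af|(z)=|\Psi_qf|(z-a)$, so translating $V$ does not change the eigenvalues, and we may assume that $c=0$. Put $w:=Ve^{-|z|^2}$ and fix $z_0\in G$. For a positive continuous function $v$ on $E$, define
\[
\|f\|_v^2:=\frac1{q!}\int_G|f^{(q)}|^2v\,d\sigma+\sum_{j<q}|f^{(j)}(z_0)|^2 .
\]
By Lemma \ref{lem-sobolev}, this norm is equivalent to that of $X_q$. Let $\lambda_n[v]$ be its eigenvalues in $\cF$.

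Let $\epsilon>0$. By Walsh's theorem, $\log w$ can be approximated uniformly on $\partial G$ by real parts of polynomials. Approximating the exponential of such a polynomial on $E$ by a polynomial, we find $v=|h|^2$ as in Lemma \ref{lem-christoffel} with $|\log(w/v)|<\epsilon$ on $\partial G$. Choose a continuous $w_1$ that equals $w$ near $\partial G$ and satisfies $|\log(w_1/v)|\leq\epsilon$ on $E$.

The forms $\|Jf\|^2$ and $\|f\|_{w_1}^2$ are both equivalent to $\|f\|_{X_q}^2$. Their difference is a compact form on $X_q$: each of its terms involves a derivative of order less than $q$, or is an integral over a compact subset of $G$. By Lemma \ref{lem-compact} and the min-max principle,
\begin{equation}\label{squeeze}
\lambda_n(T_q(V))\sim\lambda_n[w_1],\qquad e^{-\epsilon}\lambda_n[v]\leq\lambda_n[w_1]\leq e^\epsilon\lambda_n[v].
\end{equation}

We now apply Theorem \ref{thm1} to $\|\cdot\|_v$, with $R$ so large that $E$ lies in $|z|\leq R$. The $q$th derivative of a polynomial and its first $q$ Taylor coefficients at $z_0$ can be prescribed independently. Hence, by Lemma \ref{lem-christoffel},
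\begin{equation}\label{mnzero}
m_n(0)=\frac1{q!}\Big(\frac{n!}{(n-q)!}\Big)^2M_{n-q}(v)\sim\frac{n^{2q}}{q!}\,\frac{\kappa^{2(n+1-q)}}{n+1}\exp\int\log v\,d\omega .
\end{equation}

We claim that $c_n\to0$. Let $P$ be the minimizer in \eqref{defmn} for $a=c_n$. By \eqref{multiplier}, \eqref{markov} and \eqref{mnzero}, $\|P\|_E\leq(\kappa+o(1))^n$. The function
\[
\frac1n\log|P(z)|-\int\log|z-\zeta|\,d\omega(\zeta)
\]
is harmonic in $R<|z|\leq\infty$, vanishes at infinity, and is at most $o(1)$ by the Bernstein--Walsh inequality. By Harnack's inequality, it tends to zero locally uniformly. Its expansion at infinity begins with $-\mathrm{Re}\,(c_n/z)$, which proves the claim.

It follows from \eqref{multiplier} that $m_n(c_n)\sim m_n(0)$, and so $\lambda_n[v]\sim m_n(0)/n!$. Combining this with \eqref{squeeze} and \eqref{mnzero}, and letting $\epsilon\to0$, we obtain \eqref{explicit}.\qed

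\section{Proof of Theorem \ref{thm3}}

Let $\|f\|_*:=\|Jf\|$, so that $\lambda_n=\lambda_n(T_q(|V|))$. This norm is $R$-bounded for some $R$. In case i) this is immediate, and in case ii) it follows from Lemma \ref{lem-sobolev}. By \eqref{markov} and \eqref{BM}, $m_n(0)^{1/n}\to\kappa^2$. Thus \eqref{gap} gives
\begin{equation}\label{rootlaw}
\log\lambda_n=-\log n!+2n\log\kappa+o(n),\qquad N(s)\sim\frac{|\log s|}{\log|\log s|}.
\end{equation}

Let $M$ range over a family of self-adjoint operators in $L^2(G)$ such that the operators $M-S$ are compact and form a norm-compact set. We shall prove that, uniformly in $M$,
\begin{equation}\label{generalcount}
n_\pm(s;J^*MJ)=\omega_\pm N(s)+O(e_{N(s)}).
\end{equation}
Here $e_n\geq1$ denotes a sequence that is $o(n)$ in case i) and $O(n^{1-\varepsilon})$ in case ii).

The first step is to find subspaces $Y_n^\pm\subset Y_n$ such that
\begin{equation}\label{definite}
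\dim Y_n^\pm\geq\omega_\pm n-Ce_n,\qquad\pm\langle MJF,JF\rangle\geq\tfrac14\|JF\|^2\quad(F\in Y_n^\pm).
\end{equation}
Let $F=e^{\pi_n}P$ with $P\in\cP_n$, and let $w:=|V|\,|e^{\pi_n}|^2e^{-|z|^2}/q!$. This weight is comparable to $|V|$, uniformly in $n$. Up to a factor of modulus one,
\[
JF=w^{1/2}\Big(P^{(q)}+\sum_{j<q}b_jP^{(j)}\Big),
\]
where the functions $b_j$ are bounded on $G$, uniformly in $n$. Fix a small $\eta>0$, and impose three conditions on $P$:
\begin{enumerate}
\item[a)] $P^{(q)}$ belongs to the subspace of $\cP_{n-q}$ given by Lemma \ref{lem-signature};
\item[b)] if $q\geq1$, $P$ belongs to a subspace of $X_q$ on which $\|f\|_{X_{q-1}}\leq\eta\|f^{(q)}\|_{L^2(G)}$;
\item[c)] $JF$ belongs to a subspace of $L^2(G)$ on which $\|(M-S)y\|\leq\eta\|y\|$ for all $M$.
\end{enumerate}
By compactness, the subspaces in b) and c) can be chosen of finite codimension and independent of $n$. If $\eta$ is small enough, the three conditions imply \eqref{definite}.

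Now let $s$ be small and $N=N(s)$, so that $\lambda_N\leq s<\lambda_{N-1}$. Take $n=N-2$. By \eqref{gap}, $\lambda_n\geq Ns/C$. By \eqref{subspace} and \eqref{definite}, $\langle MJF,JF\rangle>s\|F\|_\cF^2$ for all nonzero $F\in Y_n^+$. Therefore
\[
n_+(s;J^*MJ)\geq\omega_+N-Ce_N .
\]

For the opposite inequality, take $n=N+1$, so that $\lambda_n\leq Cs/N$. Let $\mathcal L\subset\cF$ be a subspace on whose nonzero elements $\langle MJF,JF\rangle>s\|F\|_\cF^2$. Write $JF=y_1+y_2$, with $y_1\in JY_n$ and $y_2\perp JY_n$. If $\dim\mathcal L>n+1-\dim Y_n^-$, then some nonzero $F\in\mathcal L$ has $y_1\in JY_n^-$. For this $F$, \eqref{definite} and \eqref{subspace} give
\[
\langle MJF,JF\rangle\leq-\tfrac14\|y_1\|^2+C\|y_1\|\|y_2\|+C\|y_2\|^2\leq C'\|y_2\|^2\leq\frac{C''s}{N}\|F\|_\cF^2,
\]
which is impossible when $N$ is large. Hence
\[
n_+(s;J^*MJ)\leq n+1-\dim Y_n^-\leq\omega_+N+Ce_N .
\]
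Exchanging the signs completes the proof of \eqref{generalcount}.

The choice $M=S$ gives the counting formulas for $T_q(V)$. For the Hamiltonian, choose a finite rank orthogonal projection $\Pi_0$ in $L^2(G)$ that commutes with $S$ and is such that, with $B:=I-\Pi_0$,
\[
\|BK(s)B\|\leq1/2,\qquad|s|\leq2 .
\]
This is possible because the $K(s)$ form a compact set of compact operators. Replacing $\cV$ by $B\cV$ changes $H_0+V$ by an operator of finite rank, and so changes $N_\pm(s)$ by $O(1)$. Lemma \ref{lem-schur} then gives
\[
N_\pm(s)=n_\pm(s;J^*M_{\pm s}J)+O(1),\qquad M_s:=B\,(S+BK(s)B)^{-1}B .
\]
The operators $M_s-S$ are compact and depend continuously on $s\in[-2,2]$, so that \eqref{generalcount} applies. In view of \eqref{rootlaw}, this proves i) and \eqref{splitting}.

Finally, suppose that $\omega_\pm>0$. Letting $s$ tend to $s_k^\pm$ from either side in \eqref{splitting}, we find that $N(s_k^\pm)=k/\omega_\pm+O(k^{1-\varepsilon})$. For $N=N(s_k^\pm)$ we have $\lambda_N\leq s_k^\pm<\lambda_{N-1}$ and $\log N!=\log\Gamma(1+k/\omega_\pm)+o(k)$. Thus \eqref{signedFP} follows from \eqref{rootlaw}.\qed

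\end{document}
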